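# Complementarity conditions for the optimal velocity control of viscous and nonviscous Cahn–Hilliard systems with double obstacles and dynamic boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the control, by the fluid velocity, of a three-dimensional convective Cahn–Hilliard system with dynamic boundary conditions and double obstacle potentials. For the viscous system, Colli, Gilardi and Sprekels obtained an optimality system that lacks the mean value of the adjoint state and contains no complementarity conditions. We recover the full adjoint state and prove both slackness conditions for all nonnegative viscosities, including the pure Cahn–Hilliard case. For equal positive viscosities, we show that the multiplier is a Radon measure on the contact set and satisfies a local sign condition. Under additional hypotheses on the contact set, the control-to-state operator is directionally differentiable, and the adjoint state is unique and represents the derivative of the cost.

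## 1 Introduction

Consider a bounded, connected, smooth open set $\Omega\subset\mathbb R^3$ with boundary $\Gamma$. We write $\partial_{\mathbf n}$ for the outward normal derivative and $\nabla_\Gamma$, $\Delta_\Gamma$ for the surface gradient and Laplacian. Given $T>0$, put $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$. Our subject is the following problem.

$(\mathcal P)$ Minimize
$$
\mathcal J(\rho,u):=\frac{\beta_1}2\int_Q|\rho-\widehat\rho_Q|^2+\frac{\beta_2}2\int_\Sigma|\rho-\widehat\rho_\Sigma|^2+\frac{\beta_3}2\int_\Omega|\rho(T)-\widehat\rho_\Omega|^2+\frac{\beta_4}2\int_\Gamma|\rho(T)-\widehat\rho_\Gamma|^2+\frac{\beta_5}2\int_Q|u|^2
$$
over a convex set $\mathcal U_{\rm ad}$ of solenoidal velocities, subject to $\rho(0)=\rho_0$ and
$$
\partial_t\rho+u\cdot\nabla\rho-\Delta\mu=0,\qquad \tau_\Omega\partial_t\rho-\Delta\rho+\xi+\pi_\Omega(\rho)=\mu\qquad\text{in }Q,\tag{1.1}
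$$
$$
\partial_t\rho+\partial_{\mathbf n}\mu-\Delta_\Gamma\mu=0,\qquad \tau_\Gamma\partial_t\rho+\partial_{\mathbf n}\rho-\Delta_\Gamma\rho+\xi_\Gamma+\pi_\Gamma(\rho)=\mu\qquad\text{on }\Sigma,\tag{1.2}
$$
$$
\xi\in\partial I_{[-1,1]}(\rho)\ \text{ in }Q,\qquad \xi_\Gamma\in\partial I_{[-1,1]}(\rho)\ \text{ on }\Sigma.\tag{1.3}
$$
Here $\rho$ is the order parameter, $\mu$ is the chemical potential, and $I_{[-1,1]}$ is the indicator function of $[-1,1]$. The pure phases occupy the *contact set* $\{|\rho|=1\}$.

Colli, Gilardi and Sprekels studied $(\mathcal P)$ in [7], building on [5, 6]. Their main result [7, Thm. 4.2], stated for $\tau_\Omega=\tau_\Gamma>0$, is an optimality system with an adjoint variable $q$ and a multiplier $\lambda$ in a dual space. They point out three limitations [7, Remarks 4.1, 4.3, 4.4]. The mean value of the other adjoint variable $p$ could not be bounded, so only test functions of zero mean are allowed. No slackness or sign condition was obtained. Finally, the adjoint variables are not determined by the system.

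Gilardi and Sprekels [9] later treated $\tau_\Omega=\tau_\Gamma=0$, but for everywhere defined smooth potentials. For the double obstacle potential with a distributed control, without convection or dynamic boundary conditions, Hintermüller and Wegner [11] derived a function space version of C-stationarity. Strong stationarity is known for a time-discrete system [10]. More is known for second-order parabolic obstacle problems, which have a comparison principle. There, measure multipliers are classical [2]. Directional differentiability is due to Christof [4] for one obstacle, and to Blomeyer and Christof [3] for two.

We prove the following.

1. For all $\tau_\Omega,\tau_\Gamma\ge0$, each local minimizer has a full adjoint state $(p,q)$. The multiplier $\lambda$ is supported in the contact set, and $\xi q=0$ in the bulk and on the boundary (Theorem 4.2 (i)–(iv)).
2. If $\tau_\Omega=\tau_\Gamma>0$, as in [7], then $\lambda$ and the product $\lambda q$ are finite Radon measures. Moreover, $\lambda q\ge0$ outside countably many time slices, each of which carries nonnegative total mass (Theorem 4.2 (v), (vi)).
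3. In the same case, under hypotheses on the contact set, the state is directionally differentiable (Theorem 5.2), and the conditions in item 1 determine the adjoint variables and the derivative of the cost (Theorem 5.3).

Items 1 and 2 require no hypothesis on the contact set. We know of no earlier result like items 2 and 3 for a time-continuous Cahn–Hilliard system with obstacles.

Our starting point is that mass conservation forces a mixed region to exist at every time. A test function supported there controls the mean value of $p$. The same function yields an explicit weight with which an $L^1$ estimate can be closed despite the nonlocal coupling (Lemma 4.1). We approximate by a smoothed penalty, as in [11], and use Barbu's adapted cost functional [1], as in [7].

Section 2 treats the state system and Section 3 the approximation of minimizers. Section 4 contains the optimality system, and Section 5 the differentiability results.

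We use Agmon's inequality $\|v\|_\infty^2\le C\|v\|_{H^1(\Omega)}\|v\|_{H^2(\Omega)}$ and the following results of [13, Sect. 8, Cor. 4]. Let $X\subset Y\subset Z$ be Banach spaces, with the first embedding compact. A bounded subset of $L^\infty(0,T;X)\cap H^1(0,T;Z)$ is relatively compact in $C^0([0,T];Y)$. A bounded subset of $L^2(0,T;X)\cap W^{1,1}(0,T;Z)$ is relatively compact in $L^2(0,T;Y)$. From now on we abbreviate these spaces by $L^2(X)$, $C^0(Y)$, and so on.

## 2 Setting and analysis of the state system

Let $m$ be the sum of the volume measure on $\Omega$ and the surface measure on $\Gamma$. We regard a pair consisting of a bulk and a surface quantity as one function on $\overline\Omega$. Thus $\xi$ includes $\xi_\Gamma$, and
$$
\tau=(\tau_\Omega,\tau_\Gamma),\quad \pi=(\pi_\Omega,\pi_\Gamma),\quad \beta=(\beta_1,\beta_2),\quad\gamma=(\beta_3,\beta_4),\quad\widehat\rho=(\widehat\rho_Q,\widehat\rho_\Sigma),\quad\widehat\rho_T=(\widehat\rho_\Omega,\widehat\rho_\Gamma).
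$$
We put $Dv:=(\nabla v,\nabla_\Gamma v)$ and set $u\cdot\nabla v:=0$ on $\Gamma$. On $\overline Q$, both "a.e." and $\iint$ refer to $m\otimes dt$.

Let $\mathcal H:=L^2(\overline\Omega,m)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $\mathcal L:=L^1(\overline\Omega,m)$, with norm $\|\cdot\|_1$. Set
$$
\mathcal V:=\{v\in H^1(\Omega):v_{|\Gamma}\in H^1(\Gamma)\},\qquad \mathcal W:=\{v\in H^2(\Omega):v_{|\Gamma}\in H^2(\Gamma)\}.
$$
The subspaces of zero $m$-mean are $\mathcal H_0$ and $\mathcal V_0$. Define $A:\mathcal V\to\mathcal V^*$ and $B:L^2(\Omega)^3\to\mathcal V^*$ by
$$
\langle Aw,v\rangle=a(w,v):=\int_{\overline\Omega}Dw\cdot Dv\,dm,\qquad \langle BU,v\rangle:=\int_\Omega U\cdot\nabla v .
$$
By [5, Sect. 2 and Lem. 3.1], $a$ is coercive on $\mathcal V_0$, and $v\in\mathcal V$ satisfies $Av\in\mathcal H$ if and only if $v\in\mathcal W$. In that case $Av=(-\Delta v,\partial_{\mathbf n}v-\Delta_\Gamma v)$ and $\|v\|_{\mathcal W}\le C(\|v\|+\|Av\|)$.

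Let $\mathcal N$ be the inverse of $A_{|\mathcal V_0}$. On $\mathcal H_0$ we use the product $(v,w)_\tau:=(\mathcal Nv+\tau v,w)$, with norm $|\cdot|_\tau$. Finally, let $\mathcal D:=\mathcal V+\tau\mathcal H$, with the norm of a sum of Banach spaces. For $v\in\mathcal V_0$ and $g\in\mathcal D$,
$$
\|D\mathcal Nv\|\le|v|_\tau,\qquad \|v\|^2=a(v,\mathcal Nv)\le\|Dv\|\,|v|_\tau,\qquad |(g,v)|\le C\|g\|_{\mathcal D}|v|_\tau. \tag{2.1}
$$

The state system becomes
$$
\partial_t\rho+A\mu=B(\rho u),\quad \tau\partial_t\rho+A\rho+\xi+\pi(\rho)=\mu,\quad \xi\in\partial I_{[-1,1]}(\rho),\quad\rho(0)=\rho_0. \tag{2.2}
$$
The following assumptions are in force throughout.

**(A1)** $\tau_\Omega,\tau_\Gamma\ge0$ and $\pi_\Omega,\pi_\Gamma\in C^1[-1,1]$.

**(A2)** $\rho_0\in\mathcal W$, $|\rho_0|\le1$ and $|\operatorname{mean}\rho_0|<1$. Moreover, $\mu_0:=A\rho_0+\xi_0+\pi(\rho_0)\in\mathcal D$ for some $\xi_0\in\mathcal H$ with $\xi_0\in\partial I_{[-1,1]}(\rho_0)$ a.e.

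**(A3)** $\beta_i\ge0$, $\widehat\rho\in L^2(\mathcal H)$ and $\widehat\rho_T\in\mathcal H$. The map $v\mapsto\gamma(v-\widehat\rho_T)$ sends bounded subsets of $\mathcal W$ to bounded subsets of $\mathcal D$.

**(A4)** $\mathcal U_{\rm ad}$ is nonempty, convex, closed in $L^2(Q)^3$, and bounded in $L^\infty(Q)^3\cap H^1(L^3(\Omega)^3)$. Its elements are solenoidal and tangential to $\Gamma$.

If both viscosities are positive, then $\mathcal D=\mathcal H$ and the conditions involving $\mathcal D$ hold automatically. Hence the assumptions of [7] imply (A1)–(A4). In general, the last condition in (A3) holds if $\gamma$ vanishes wherever $\tau$ does, or if $\beta_3=\beta_4$ and $\widehat\rho_T\in\mathcal V$. Convergence of controls always refers to $L^2(Q)^3$, whose norm is denoted by $\|\cdot\|_Q$.

**Lemma 2.1.** *Let $\rho\in C^0(\overline Q)$ satisfy $|\rho|\le1$ and $|\operatorname{mean}\rho(t)|<1$ for all $t$. Then some $\psi\in C^\infty(\overline Q)$ vanishes near $\{|\rho|=1\}$ and satisfies $(\psi(t),1)=1$ for all $t$.*

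*Proof.* Since $\Omega$ is connected, for each $t_0$ there is a closed ball in $\Omega$ on which $|\rho(t)|<1$ for all $t$ near $t_0$. Take a smooth function of integral one supported in this ball. Then combine finitely many such functions by a partition of unity in time. ∎

Extend $\pi_\Omega,\pi_\Gamma$ to functions in $C^1_c(\mathbb R)$ and fix $L>\sup|\pi'|$. Define $f$ by $f(0)=0$ and $f'(r)=\min\{(|r|-1)^+,1\}$. Let $\widehat f,\widehat\pi$ be the primitives of $f,\pi$ that vanish at $0$. Then
$$
|f(r)|\le(|r|-1)^+f'(r),\qquad 0\le\widehat f(r)\le(|r|-1)^+|f(r)|. \tag{2.3}
$$

Let $\rho_{0n}$ solve the strongly monotone equation
$$
L\rho_{0n}+A\rho_{0n}+nf(\rho_{0n})+\pi(\rho_{0n})=L\rho_0+\mu_0 .
$$
Testing by $\rho_{0n}$ and by $nf(\rho_{0n})$ bounds $nf(\rho_{0n})$ in $\mathcal H$ and $\rho_{0n}$ in $\mathcal W$. Every cluster point solves the corresponding inclusion with $\partial I_{[-1,1]}$, whose only solution is $\rho_0$. Hence $\rho_{0n}\to\rho_0$ in $\mathcal V\cap C^0(\overline\Omega)$ and $\|n\widehat f(\rho_{0n})\|_1\to0$. Also,
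$$
\mu_{0n}:=A\rho_{0n}+nf(\rho_{0n})+\pi(\rho_{0n})=\mu_0+L(\rho_0-\rho_{0n})
$$
is bounded in $\mathcal D$. We only consider $n$ so large that $|\operatorname{mean}\rho_{0n}|\le1-\delta_0$, with a fixed $\delta_0>0$.

With $\tau_n:=\max\{\tau,1/n\}$, the approximating system is
$$
\partial_t\rho+A\mu=B(\rho u),\quad \tau_n\partial_t\rho+A\rho+\xi+\pi(\rho)=\mu,\quad \xi=nf(\rho),\quad\rho(0)=\rho_{0n}. \tag{2.4}
$$

**Theorem 2.2.** *For $u\in\mathcal U_{\rm ad}$, each of the systems (2.2) and (2.4) has a unique solution with the regularity expressed by*
$$
\|\rho\|_{H^1(\mathcal V)\cap L^\infty(\mathcal W)}+\|\mu\|_{L^\infty(\mathcal V)}+\|\xi\|_{L^\infty(\mathcal H)}\le C. \tag{2.5}
$$
*Denote the components $\rho$ by $\mathcal S(u)$ and $\mathcal S_n(u)$, respectively. Two solutions of the same system satisfy*
$$
\sup_t|\rho_1-\rho_2|_\tau^2+\|\rho_1-\rho_2\|^2_{L^2(\mathcal V)}+\iint(\xi_1-\xi_2)(\rho_1-\rho_2)\le C\|u_1-u_2\|_Q^2. \tag{2.6}
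$$
*The constants are independent of $n$ and of the controls.*

*If $u_n\to u$ weakly in $\mathcal U_{\rm ad}$, then $\mathcal S_n(u_n)\to\mathcal S(u)$ in $C^0(\mathcal V)\cap C^0(\overline Q)$. The maps $\mathcal S$ and $\mathcal S_n$ are sequentially continuous for the same topologies. If $u_n\to u$ strongly, then the corresponding $\xi_n$ converge to $\xi$ in measure on $\overline Q$.*

*Proof.* Eliminating $\mu$, we see that the differential equations in (2.4) are equivalent to conservation of the mean together with
$$
(\partial_t\rho,v)_{\tau_n}+a(\rho,v)+(\xi+\pi(\rho),v)=\int_\Omega\rho u\cdot\nabla\mathcal Nv\qquad\forall v\in\mathcal V_0. \tag{2.7}
$$
The same holds for (2.2), with $\tau$ in place of $\tau_n$. For fixed $n$, the norm $|\cdot|_{\tau_n}$ is equivalent to that of $\mathcal H_0$. So (2.7) is a parabolic equation with a symmetric coercive form and a globally Lipschitz perturbation. It has a unique solution $\rho\in H^1(\mathcal H)\cap L^2(\mathcal W)$.

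*First estimate.* Put $\mathcal E_n(v):=\frac12a(v,v)+(n\widehat f(v)+\widehat\pi(v),1)$. Testing by $\partial_t\rho$ gives
$$
\int_0^t|\partial_t\rho|^2_{\tau_n}+\mathcal E_n(\rho(t))=\mathcal E_n(\rho_{0n})+\int_0^t\!\!\int_\Omega\rho u\cdot\nabla\mathcal N\partial_t\rho. \tag{2.8}
$$
By (2.1) and Gronwall's lemma, $\rho$ is bounded in $L^\infty(\mathcal V)$.

*Second estimate.* Let $e=\rho_1-\rho_2$ be the difference of two solutions of (2.7) with the same mean. Test by $e$, write $\rho_1u_1-\rho_2u_2=eu_1+\rho_2(u_1-u_2)$, and use (2.1) and Gronwall's lemma. This gives
$$
\sup_t|e|^2_{\tau_n}+\|e\|^2_{L^2(\mathcal V)}+\iint(\xi_1-\xi_2)e\le C\big(|e(0)|_{\tau_n}^2+\|\rho_2(u_1-u_2)\|_Q^2\big). \tag{2.9}
$$
The argument also applies to (2.2). Thus (2.6) will follow from (2.5).

*Third estimate.* Testing (2.7) by $e=\rho-\rho_{0n}$ yields
$$
\tfrac12\tfrac d{dt}|e|_{\tau_n}^2+a(e,e)\le L\|e\|^2-(\mu_{0n},e)+C|e|_{\tau_n}.
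$$
By (2.1) and the bound for $\mu_{0n}$, we get $|e(\delta)|_{\tau_n}\le C\delta$. Now apply (2.9) on $(0,T-\delta)$ to $\rho(\cdot+\delta)$ and $\rho$. Its right-hand side is at most $C\delta^2$, because $\rho$ is bounded in $L^\infty(L^6(\Omega))$ and $u$ in $H^1(L^3(\Omega)^3)$. Hence $\partial_t\rho$ is bounded in $L^2(\mathcal V)$, and $|\partial_t\rho|_{\tau_n}\le C$ a.e.

*Fourth estimate.* The first equation in (2.4) now gives $\|D\mu\|\le C$ a.e. Test the second one by $\rho-\operatorname{mean}\rho$, as in [8], and use $\xi(\rho-\operatorname{mean}\rho)\ge\delta_0|\xi|$. This gives $\|\xi\|_1\le C$. Testing by $1$ then bounds $\operatorname{mean}\mu$, and testing by $\xi$ bounds $\|\xi\|$. Elliptic regularity completes the proof of (2.5).

*Passage to the limit.* Let $u_n\to u$ weakly. Along a subsequence, $(\mu_n,\rho_n,\xi_n)$ converges weakly-star in the spaces of (2.5), and $\rho_n\to\rho$ in $C^0(\mathcal V)\cap C^0(\overline Q)$. Since $f(\rho_n)=\xi_n/n\to0$, we have $|\rho|\le1$. The inequalities $\xi_n(\rho_n-r)\ge0$ for $|r|\le1$ pass to the limit. So the limit solves (2.2).

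By (2.9), $\rho$ is unique. Hence $\mu$ is unique up to a function of time. Testing the second equation by the function $\psi$ of Lemma 2.1 determines that function, and then $\xi$ is unique too. Consequently the whole sequence converges. The same compactness argument proves the continuity of $\mathcal S$ and $\mathcal S_n$.

*Convergence of $\xi_n$.* Let $u_n\to u$ strongly. Since $\xi\,\partial_t\rho=0$ a.e., the limit satisfies (2.8) with $\tau$ in place of $\tau_n$ and without the penalty term. By (2.3), $\|n\widehat f(\rho_n(T))\|_1\to0$. Comparing the two energy identities gives
$$
\int_0^T|\partial_t\rho_n|_{\tau_n}^2\to\int_0^T|\partial_t\rho|_\tau^2 .
$$
Together with weak convergence and (2.1), this shows that $\partial_t\rho_n\to\partial_t\rho$ in $L^2(\mathcal H)$.

The first equation now gives $D\mu_n\to D\mu$ in $L^2$. Since $\xi_n\psi=0$ for large $n$, the second gives $(\mu_n,\psi)\to(\mu,\psi)$ in $L^2(0,T)$. Thus $\mu_n\to\mu$ in $L^2(\mathcal V)$, and
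$$
k_n:=A\rho_n+\xi_n\to k:=A\rho+\xi\quad\text{in }L^2(\mathcal H).
$$
Also $\partial_{\mathbf n}\rho_n\to\partial_{\mathbf n}\rho$ in $L^2(\Sigma)$, by compactness in $C^0(H^{7/4}(\Omega))$. For $0\le\varphi\in C_c^\infty(\Omega)$, the monotonicity of $f$ yields
$$
\int_Q\varphi\xi_n^2\le\int_Q(\varphi k_n-\nabla\varphi\cdot\nabla\rho_n)\xi_n\to\int_Q\varphi\xi^2,\qquad
\int_\Sigma\xi_n^2\le\int_\Sigma(k_n-\partial_{\mathbf n}\rho_n)\xi_n\to\int_\Sigma\xi^2 .
$$
To identify the limits, we used that $\nabla\rho$ and $\Delta\rho$ vanish a.e. on the bulk contact set, and $\Delta_\Gamma\rho$ on the surface contact set. Hence $\xi_n\to\xi$ strongly in $L^2(\Sigma)$ and in $L^2_{\rm loc}(Q)$, and therefore in measure. ∎

## 3 Optimal controls and their approximation

Put $j(u):=\mathcal J(\mathcal S(u),u)$ and $j_n(u):=\mathcal J(\mathcal S_n(u),u)$. We call $\bar u\in\mathcal U_{\rm ad}$ *locally optimal* if it minimizes $j$ on $\mathcal U_\delta:=\{u\in\mathcal U_{\rm ad}:\|u-\bar u\|_Q\le\delta\}$ for some $\delta>0$.

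**Theorem 3.1.** *Problem $(\mathcal P)$ has a solution. If $\bar u$ is locally optimal, then $j_n+\frac12\|\cdot-\bar u\|_Q^2$ has a minimizer $u_n$ on $\mathcal U_\delta$, and $u_n\to\bar u$ strongly.*

*Proof.* The sets $\mathcal U_{\rm ad}$ and $\mathcal U_\delta$ are weakly compact. By Theorem 2.2, all the functionals are weakly sequentially lower semicontinuous, so minimizers exist. If a subsequence of $u_n$ converges weakly to $u$, then along it
$$
j(u)+\tfrac12\limsup\|u_n-\bar u\|_Q^2\le\limsup\big(j_n(u_n)+\tfrac12\|u_n-\bar u\|_Q^2\big)\le\lim j_n(\bar u)=j(\bar u)\le j(u).
$$
This proves the strong convergence. ∎

## 4 The optimality system with complementarity

Fix a locally optimal $\bar u$ with state $(\bar\mu,\bar\rho,\bar\xi)$. Set
$$
\Lambda:=\{(x,t)\in\overline Q:|\bar\rho(x,t)|=1\},\qquad g:=\beta(\bar\rho-\widehat\rho),\qquad g_T:=\gamma(\bar\rho(T)-\widehat\rho_T),
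$$
and let $\psi$ be given by Lemma 2.1 for $\bar\rho$. Take $u_n$ from Theorem 3.1, put $\rho_n:=\mathcal S_n(u_n)$ and $c_n:=nf'(\rho_n)\ge0$, and define $g_n,g_{T,n}$ with $\rho_n$ in place of $\bar\rho$. By uniform convergence,
$$
\text{every neighborhood of }\Lambda\text{ contains }\operatorname{supp}c_n\text{ for large }n. \tag{4.1}
$$
In particular, we may assume that $c_n\psi=0$.

The approximating adjoint system is
$$
-\partial_t(p_n+\tau_nq_n)+Aq_n+\lambda_n=G_n,\qquad Ap_n=q_n,\qquad(p_n+\tau_nq_n)(T)=g_{T,n}, \tag{4.2}
$$
where $\lambda_n:=c_nq_n$ and $G_n:=g_n-\pi'(\rho_n)q_n+u_n\cdot\nabla p_n$.

When tested on $\mathcal V_0$, this is a linear backward parabolic equation for $q_n$ in $(\mathcal H_0,(\cdot,\cdot)_{\tau_n})$, because $\nabla p_n=\nabla\mathcal Nq_n$. It has a unique solution $q_n\in C^0(\mathcal H_0)\cap L^2(\mathcal V_0)$, which belongs to $H^1(0,T';\mathcal H)\cap L^2(0,T';\mathcal W)$ for every $T'<T$. Testing by $1$ then defines $\operatorname{mean}p_n\in H^1(0,T)$.

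Let $v\in\mathcal U_{\rm ad}$ and $h=v-u_n$. By (2.9) and (2.7), and since $nf+\pi$ is $C^1$, the difference quotients of $\mathcal S_n$ at $u_n$ in the direction $h$ converge weakly in $L^2(\mathcal V)$, and weakly in $\mathcal H$ at time $T$. Their limit $y$ is the solution of
$$
(\partial_ty,w)_{\tau_n}+a(y,w)+((c_n+\pi'(\rho_n))y,w)=\int_\Omega(yu_n+\rho_nh)\cdot\nabla\mathcal Nw\quad\forall w\in\mathcal V_0,\qquad y(0)=0.
$$
Take $w=q_n$ and test (4.2) by $y$. This gives $\iint g_ny+(g_{T,n},y(T))=\int_Q\rho_nh\cdot\nabla p_n$. For large $n$ we have $\|u_n-\bar u\|_Q<\delta$, so the minimality of $u_n$ implies
$$
\int_Q(\rho_n\nabla p_n+\beta_5u_n+u_n-\bar u)\cdot(v-u_n)\ge0\qquad\forall v\in\mathcal U_{\rm ad}. \tag{4.3}
$$

*First estimate.* By (A3) and (2.1), $|q_n(T)|_{\tau_n}\le C$. Test (4.2) by $q_n$ and use (2.1) and Gronwall's lemma to obtain
$$
\sup_t|q_n|_{\tau_n}^2+\|q_n\|_{L^2(\mathcal V)}^2+\iint c_nq_n^2+\|G_n\|_{L^2(\mathcal H)}^2\le C. \tag{4.4}
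$$

*Second estimate.* Since $\lambda_n\psi=0$ and $\partial_t\psi$ has zero mean,
$$
\tfrac d{dt}(p_n+\tau_nq_n,\psi)=(q_n,\partial_t\psi)_{\tau_n}+a(q_n,\psi)-(G_n,\psi).
$$
The right-hand side is bounded in $L^2(0,T)$, and the terminal value $(g_{T,n},\psi(T))$ is bounded. Moreover, $(p_n+\tau_nq_n,\psi)=\operatorname{mean}p_n+(\mathcal Nq_n+\tau_nq_n,\psi)$. Therefore
$$
\|p_n\|_{L^\infty(\mathcal V)}\le C. \tag{4.5}
$$

The finer properties of the multiplier use the assumption made in [7, Sect. 4]:

**(A5)** $\tau_\Omega=\tau_\Gamma>0$.

Under (A5), $\tau$ is a constant and $\tau_n=\tau$ for large $n$. Put $R:=(1+\tau A)^{-1}$. This operator is symmetric, and it preserves positivity, as one sees by testing with a negative part. It maps $\mathcal V^*$ to $\mathcal V$ and $\mathcal H$ to $\mathcal W\subset L^\infty$. By duality, $\|Rv\|\le C\|v\|_1$.

Both the time-reversed adjoint states and the differences of states solve systems of the form
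$$
\partial_ty+A\nu=K,\qquad\tau\partial_ty+Ay+\zeta=\nu+F,\qquad\zeta y\ge0, \tag{4.6}
$$
with $y\in H^1(\mathcal H)\cap L^2(\mathcal W)$, $\nu\in L^2(\mathcal V)$, $\zeta,F\in L^2(\mathcal H)$ and $K\in L^2(\mathcal V^*)$ on the time interval considered. For second-order problems, one bounds $\zeta$ in $L^1$ by testing with the sign of $y$; see [2, 3]. Here $\nu$ contains the term $R\zeta$, which can have the same $L^1$ norm as $\zeta$. A weight removes this obstruction.

**Lemma 4.1.** *Assume (A5), and let $\varphi\in C^\infty(\overline\Omega)$ with $0\le\varphi\le1$. Suppose that (4.6) holds on $(s,t)\subset(0,T)$ and that $\psi\zeta=(1-\varphi)\zeta=0$ there. Then, with $\eta:=\|y\|_{\mathcal V}+\|F\|+\|K\|_{\mathcal V^*}$,*
$$
\int_s^t(\|\zeta\|_1+\|\nu\|)\le C\|\varphi y(s)\|_1+C_\varphi\int_s^t\eta .
$$
*Here $C$ depends only on $\Omega,\tau,\psi$, while $C_\varphi$ also depends on $\varphi$.*

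*Proof.* Eliminating $\partial_ty$ gives $\nu=R(\zeta+Ay-F+\tau K)$, so $\|\nu-R\zeta\|\le C\eta$. It therefore suffices to estimate $\zeta$.

The function $w_0:=1-m(\overline\Omega)\psi$ has zero mean. Define
$$
w:=C_0+\tau^{-1}\mathcal Nw_0+w_0\in C^1([0,T];\mathcal W),
$$
with a constant $C_0$ so large that $w\ge0$. Since $w=(1+\tau A)(C_0+\tau^{-1}\mathcal Nw_0)$, we have $w-Rw=w_0$. Hence
$$
(|\zeta|,w-Rw)=\|\zeta\|_1. \tag{4.7}
$$

Let $\varsigma:=\operatorname{sign}y$ where $y\ne0$, and $\varsigma:=\operatorname{sign}\zeta$ elsewhere. Then $\varsigma\zeta=|\zeta|$ and $\varsigma\partial_ty=\partial_t|y|$ a.e. The operator $R_\varepsilon:=(1+\varepsilon A)^{-1}$ preserves positivity, so $\varsigma(y-R_\varepsilon y)\ge|y|-R_\varepsilon|y|$. Multiply by $\varphi w/\varepsilon$, integrate, and let $\varepsilon\searrow0$. This gives Kato's inequality
$$
(Ay,\varsigma\varphi w)\ge a(|y|,\varphi w)\ge-C_\varphi\eta .
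$$
Multiplying the second equation in (4.6) by $\varsigma\varphi w$, we thus find
$$
\tau\tfrac d{dt}(|y|,\varphi w)+(|\zeta|,w)\le(R|\zeta|,\varphi w)+C_\varphi\eta\le(|\zeta|,Rw)+C_\varphi\eta .
$$
Now use (4.7) and integrate over $(s,t)$. ∎

Let $\mathcal Z:=\{v\in H^1(\mathcal H)\cap L^2(\mathcal V):v(0)=0\}$. Let $M_\varepsilon$ denote convolution in time with a standard even mollifier supported in $[-\varepsilon,\varepsilon]$. The main result is as follows.

**Theorem 4.2.** *Assume (A1)–(A4), and let $\bar u$ be locally optimal. Then there exist $p,q,\lambda$ with the following properties.*

**(i)** *Regularity: $p\in L^\infty(\mathcal V)\cap L^2(\mathcal W)$, $q=Ap\in L^2(\mathcal V_0)$, $\tau q\in L^\infty(\mathcal H)$ and $\lambda\in\mathcal Z^*$.*

**(ii)** *Adjoint equation: for every $v\in\mathcal Z$,*
$$
\langle\lambda,v\rangle+\int_0^T\Big[(p+\tau q,\partial_tv)+a(q,v)+(\pi'(\bar\rho)q-\bar u\cdot\nabla p,v)\Big]=\iint gv+(g_T,v(T)).
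$$

**(iii)** *Slackness: $\bar\xi q=0$ a.e. in $Q$ and a.e. on $\Sigma$, and $\langle\lambda,v\rangle=0$ for every $v\in\mathcal Z$ that vanishes near $\Lambda$.*

**(iv)** *Variational inequality:*
$$
\int_Q(\bar\rho\nabla p+\beta_5\bar u)\cdot(v-\bar u)\ge0\qquad\forall v\in\mathcal U_{\rm ad}.
$$

*If (A5) holds, then in addition:*

**(v)** *$p\in L^\infty(\mathcal W)\cap BV(0,T;\mathcal H)$, and $\lambda$ is represented on $\mathcal Z\cap C^0(\overline Q)$ by a finite Radon measure supported in $\Lambda$.*

**(vi)** *Sign condition: the limit*
$$
\langle\lambda q,\phi\rangle:=\lim_{\varepsilon\searrow0}\langle\lambda,M_\varepsilon(\phi M_\varepsilon q)\rangle,\qquad\phi\in C_c^\infty(\overline\Omega\times(0,T)),
$$
*exists and defines a finite Radon measure. There is an at most countable set $T_*\subset(0,T)$ such that $\lambda q\ge0$ outside $\overline\Omega\times T_*$, and $(\lambda q)(\overline\Omega\times\{t\})\ge0$ for every $t\in T_*$. In particular, the total mass of $\lambda q$ is nonnegative.*

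*Proof.* *Step 1: (i), (ii) and (iv).* By (4.4) and (4.5), along a subsequence, $p_n\to p$ weakly-star in $L^\infty(\mathcal V)$ and $q_n\to q$ weakly in $L^2(\mathcal V_0)$. The limits have the regularity stated in (i). Since $u_n\to\bar u$ strongly and boundedly,
$$
G_n\to G:=g-\pi'(\bar\rho)q+\bar u\cdot\nabla p\quad\text{weakly in }L^2(\mathcal H).
$$
Define $\lambda\in\mathcal Z^*$ by (ii). Testing (4.2) and integrating by parts in time shows that
$$
\langle\lambda,v\rangle=\lim_{n\to\infty}\iint\lambda_nv\qquad\forall v\in\mathcal Z. \tag{4.8}
$$
Passing to the limit in (4.3) gives (iv).

*Step 2: (iii).* The assertion on $\lambda$ follows from (4.1) and (4.8). Put $\varepsilon_n:=\max(|\rho_n|-1)^+$, so that $\varepsilon_n\to0$. By (2.3), $|\xi_n|\le\varepsilon_nc_n$. Hence
$$
\Big(\iint|\xi_nq_n|\Big)^2\le\varepsilon_n\iint|\xi_n|\;\iint c_nq_n^2\to0 .
$$
By Theorem 2.2, $\min\{|\xi_n|,1\}\to\min\{|\bar\xi|,1\}$ strongly in $L^2(\mathcal H)$. So $\min\{|\xi_n|,1\}q_n$ converges weakly in $L^1(\mathcal L)$ to $\min\{|\bar\xi|,1\}q$, and this limit must vanish.

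*Step 3: (v).* From now on assume (A5). The functions $q_n,\partial_tp_n,\lambda_n,G_n$, evaluated at $T-t$, solve (4.6) in the roles of $y,\nu,\zeta,F$, with $K=0$. Apply Lemma 4.1 on $(s,T)$ with $\varphi=1$ and the time-reversed $\psi$, and let $s\searrow0$. We obtain
$$
\|\lambda_n\|_{L^1(\mathcal L)}+\|\partial_tp_n\|_{L^1(\mathcal H)}\le C. \tag{4.9}
$$
Together with (4.1), (4.4), (4.5) and (4.8), this proves (v). It also bounds $\partial_tq_n=A\partial_tp_n$ in $L^1(\mathcal W^*)$. So we may assume that $p_n\to p$ and $q_n\to q$ strongly in $L^2(\mathcal H)$, and in $\mathcal H$ for a.e. $t$.

*Step 4: a formula for $\lambda q$.* For $\phi$ as in (vi), put
$$
\ell(q,G):=\int_0^T\Big[-\tfrac\tau2(q,q\,\partial_t\phi)-a(q,\phi q)+(G,\phi q)\Big].
$$
Write $p^\varepsilon:=M_\varepsilon p$, and likewise $q^\varepsilon,G^\varepsilon$. From (4.2) and (ii),
$$
\iint\phi c_nq_n^2=\ell(q_n,G_n)+\iint\phi q_n\partial_tp_n,\qquad
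\langle\lambda,M_\varepsilon(\phi q^\varepsilon)\rangle=\ell(q^\varepsilon,G^\varepsilon)+\iint\phi q^\varepsilon\partial_tp^\varepsilon. \tag{4.10}
$$
By (4.4) and (4.9), we may assume that
$$
c_nq_n^2+|D(q_n-q)|^2\to\omega\ge0,\qquad q_n\partial_tp_n\to\kappa
$$
weakly-star as measures. Since $\ell(q_n,G_n)=\ell(q,G)-\iint\phi|D(q_n-q)|^2+o(1)$, the first identity in (4.10) gives $\ell(q,G)=\int\phi\,d(\omega-\kappa)$.

By (v), $q=Ap$ has weak one-sided limits in $\mathcal H$ at every time. Let $q^*(t)$ be their average. Then $M_\varepsilon(\phi q^\varepsilon)(t)\to\phi(t)q^*(t)$ weakly and boundedly for every $t$. Dominated convergence with respect to $|dp|$ gives
$$
\iint\phi q^\varepsilon\partial_tp^\varepsilon=\int(M_\varepsilon(\phi q^\varepsilon),dp)\to\int(\phi q^*,dp)=:\int\phi\,d\kappa^*,
$$
where $\kappa^*$ is a finite Radon measure. Also $\ell(q^\varepsilon,G^\varepsilon)\to\ell(q,G)$. Thus the limit in (vi) exists, and
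$$
\lambda q=\omega+\kappa^*-\kappa\qquad\text{on }\overline\Omega\times(0,T). \tag{4.11}
$$
Finally, $(q_n,\partial_tp_n)=\frac12\frac d{dt}(q_n,\mathcal Nq_n)$, and the same holds for $q^\varepsilon,p^\varepsilon$. Hence $\kappa$ and $\kappa^*$ agree on test functions that depend only on time.

*Step 5: localization.* In view of Step 4, it remains to show that $\kappa^*-\kappa$ is carried by countably many time slices. We argue in the spirit of Lions' concentration-compactness lemma [12].

Put $\sigma_n:=\|\lambda_n\|_1+\|G_n\|+\|q_n\|_{\mathcal V}$. We may assume that $\sigma_n\,dt$ converges weakly-star to a measure $\sigma$ on $[0,T]$. Let $T_*$ be the set of its atoms in $(0,T)$. Since $\partial_tp_n=R(\lambda_n+Aq_n-G_n)$, Agmon's inequality gives, for $e\in\mathcal H$,
$$
|(e,\partial_tp_n)|\le(\|Re\|_\infty+\|Re\|_{\mathcal V})\sigma_n\le C\|e\|^{1/2}\|e\|_{\mathcal V^*}^{1/2}\sigma_n. \tag{4.12}
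$$
In particular, $\|\partial_tp_n\|+\|q_n\partial_tp_n\|_1\le C\sigma_n$.

For $s<t'<t$, the difference $e=q_n(t')-q_n(s)$ is bounded in $\mathcal H$, and
$$
\|e\|^2_{\mathcal V^*}\le(e,p_n(t')-p_n(s))\le C\int_s^t\sigma_n .
$$
Fix $\chi\in C^\infty(\overline\Omega)$. Apply (4.12) to $\chi e$ at time $t'$ and integrate in $t'$:
$$
\Big|\int_s^t(\chi q_n,\partial_tp_n)-(\chi q_n(s),p_n(t)-p_n(s))\Big|\le C_\chi\Big(\int_s^t\sigma_n\Big)^{5/4}. \tag{4.13}
$$
Mollifying (4.12) and letting $n\to\infty$ shows that (4.12) also holds for $p^\varepsilon$, with $M_\varepsilon\sigma$ in place of $\sigma_n$. Hence so do its consequences, including (4.13).

Define $\vartheta(S):=\int_{\overline\Omega\times S}\chi\,d(\kappa^*-\kappa)$ for Borel sets $S\subset(0,T)$. Then $|\vartheta|\le C_\chi\sigma$. For $s,t$ outside a Lebesgue null set containing $T_*$, we can pass to the limit in both versions of (4.13). The endpoint terms have the same limit, so
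$$
|\vartheta([s,t])|\le C_\chi\,\sigma([s,t])^{5/4}.
$$
By the differentiation theorem for Radon measures, $d\vartheta/d\sigma=0$ at $\sigma$-almost every point outside $T_*$. Since $\chi$ is arbitrary, $\kappa^*=\kappa$ outside $\overline\Omega\times T_*$. Now (4.11) and the last observation of Step 4 give (vi). ∎

**Remark 4.3.** Under (A5), $p+\tau q\in L^2(\mathcal V)$. So (ii) extends to test functions in $H^1(\mathcal V^*)\cap L^2(\mathcal V)$ that vanish at $t=0$. Restricting to zero mean recovers [7, Thm. 4.2] and identifies the vector field $\eta$ there as $\nabla p$. (The limit equation printed in [7] omits $a(q,v)$ and reverses the sign of the convective term of its approximating equation. We read these as misprints.)

**Remark 4.4.** If $v\in\mathcal Z\cap C^0(\overline Q)$ vanishes on $\Lambda$, then $(|v|-\varepsilon)^+\operatorname{sign}v$ vanishes near $\Lambda$ and tends to $v$ in $\mathcal Z$. Hence $\langle\lambda,v\rangle=0$. In particular, $(1-\bar\rho^2)\lambda=0$ in the sense of distributions.

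**Remark 4.5.** Optimality was used only for (iv). Choosing $u_n=\bar u$ shows that (i)–(iii) have a solution for every $\bar u\in\mathcal U_{\rm ad}$.

## 5 Differentiability and uniqueness of the adjoint state

In this section (A1)–(A5) hold, and $\bar u\in\mathcal U_{\rm ad}$ need not be optimal. We keep the notation of Section 4. Let $\Lambda_t$ be the section of $\Lambda$ at time $t$, and put
$$
d(x,t):=\min_{(x',t')\in\Lambda}\big(|x-x'|+|t-t'|^{1/2}\big),
$$
with $d:=1$ if $\Lambda$ is empty. We consider two hypotheses.

**(H1)** $\bar\xi\ne0$ a.e. on $\Lambda$, and $t\mapsto m(\Lambda_t)$ is continuous on $[0,T]$.

**(H2)** There is a finite set $E$ such that, for every compact interval $I\subset(0,T)\setminus E$,
$$
\int_{\overline\Omega\setminus\Lambda_t}\frac{v^2}{d(\cdot,t)^2}\,dm\le C_I\|v\|_{\mathcal V}^2
$$
whenever $t\in I$ and $v\in\mathcal V$ vanishes a.e. on $\Lambda_t$.

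Hypothesis (H1) requires no regularity of the free boundary. Hypothesis (H2) reduces to the classical Hardy inequality if, for example, the sets $\Lambda_t$, $t\in I$, are closures of uniformly Lipschitz open sets staying away from $\Gamma$, and $d(\cdot,t)$ is comparable to $\operatorname{dist}(\cdot,\Lambda_t)$. The set $E$ allows pure regions to appear, merge or vanish.

For an explicit example, take $\Omega=\{|x|<2\}$, $\pi_\Omega=0$, $\pi_\Gamma=19/12$ and $\bar u=0$. Both hypotheses hold for the stationary state with $\bar\mu=1$, $\bar\rho=1$ for $|x|\le1$, and $\bar\rho=1-(|x|^2+2/|x|-3)/6$ elsewhere.

**Lemma 5.1.** *Assume (H1). Let $(y_k,\nu_k,\zeta_k,F_k,K_k)$ solve (4.6) on $(0,T)$ with $y_k(0)=0$. Suppose that:*

- *$y_k$, $F_k$, $K_k$ are bounded in $L^\infty(\mathcal H)\cap L^2(\mathcal V)$, $L^2(\mathcal H)$, $L^2(\mathcal V^*)$, respectively;*
- *$\iint|\bar\xi y_k|\to0$;*
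- *every neighborhood of $\Lambda$ contains $\operatorname{supp}\zeta_k$ for large $k$.*

*Then $\nu_k$ is bounded in $L^1(\mathcal H)$, and a subsequence of $y_k$ converges in $C^0(\mathcal H)$. Its limit satisfies $y(t)=0$ a.e. on $\Lambda_t$ for every $t$.*

*Proof.* Lemma 4.1 with $\varphi=1$ bounds $\nu_k$ in $L^1(\mathcal H)$, and hence $\partial_ty_k$ in $L^1(\mathcal W^*)$. Along a subsequence, for a.e. $s$, we have $y_k(s)\to y(s)$ in $\mathcal H$ and, by (H1), $y(s)=0$ on $\Lambda_s$. Call such times *good*. The time $s=0$ is good.

Fix $t_0\in[0,T]$ and $\varepsilon>0$. Choose a smooth $\varphi$ with values in $[0,1]$, equal to $1$ near $\Lambda_{t_0}$, such that $m(\operatorname{supp}\varphi\setminus\Lambda_{t_0})\le\varepsilon^2$. Let $[s,t]$ be a short neighborhood of $t_0$ in $[0,T]$, with $s$ good. Then $(1-\varphi)\zeta_k=0$ on $[s,t]$ for large $k$. Also $\Lambda_s\subset\operatorname{supp}\varphi$, so (H1) gives $m(\operatorname{supp}\varphi\setminus\Lambda_s)\le2\varepsilon^2$. Thus $\|\varphi y(s)\|_1\le C\varepsilon$. If the interval is short enough, Lemma 4.1 yields
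$$
\limsup_k\int_s^t(\|\zeta_k\|_1+\|\nu_k\|+\|F_k\|)\le C\varepsilon+C_\varphi(t-s)^{1/2}\le C\varepsilon .
$$
Test the difference of the second equations in (4.6) for the indices $k,l$ by $\operatorname{sign}(y_k-y_l)$. Also test the $k$-th equation by $(|y_k|-N)^+\operatorname{sign}y_k$, where $N>0$. We obtain
$$
\limsup_{k,l}\sup_{[s,t]}\|y_k-y_l\|_1\le C\varepsilon,\qquad
\limsup_k\sup_{[s,t]}\|(|y_k|-N)^+\|\le\|(|y(s)|-N)^+\|+C\varepsilon .
$$
Finitely many such intervals cover $[0,T]$, and $\varepsilon$ is arbitrary. Hence $y_k$ is Cauchy in $C^0(\mathcal L)$, and $\limsup_k\sup_{[0,T]}\|(|y_k|-N)^+\|\to0$ as $N\to\infty$. Convergence in $C^0(\mathcal H)$ now follows from
$$
\|y_k-y_l\|\le(2N\|y_k-y_l\|_1)^{1/2}+\|(|y_k|-N)^+\|+\|(|y_l|-N)^+\|.
$$
The construction also shows that $m(\Lambda_s\triangle\Lambda_{t_0})\to0$ as $s\to t_0$. So the vanishing property extends from good times to all times. ∎

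The lemma applies to difference quotients of states. Let $\bar u+s_kh_k\in\mathcal U_{\rm ad}$ have the state $(\mu_k,\rho_k,\xi_k)$, where $0<s_k\to0$ and $\|h_k\|_Q\le C$. Then
$$
(y_k,\nu_k,\zeta_k):=s_k^{-1}(\rho_k-\bar\rho,\ \mu_k-\bar\mu,\ \xi_k-\bar\xi) \tag{5.1}
$$
solves (4.6) with $K_k=B(y_k\bar u+\rho_kh_k)$ and $F_k=-(\pi'(\bar\rho)+o(1))y_k$, where $o(1)$ is uniform on $\overline Q$. The hypotheses of Lemma 5.1 follow from (2.6), the uniform convergence of $\rho_k$, and the pointwise inequality $|\bar\xi y_k|\le s_k\zeta_ky_k$.

The next proof uses a localized form of the convexity argument of [4].

**Theorem 5.2.** *Assume (H1). For every $v\in\mathcal U_{\rm ad}$, the quotients*
$$
y_s:=s^{-1}\big(\mathcal S(\bar u+s(v-\bar u))-\mathcal S(\bar u)\big)
$$
*converge in $C^0([0,T];\mathcal H)$ as $s\searrow0$.*

*Proof.* Index the quantities in (5.1) by $s$. Choose $\chi\in C^\infty(\overline Q)$ with values in $[0,1]$, equal to $1$ near $\{\bar\rho=1\}$ and to $0$ near $\{\bar\rho=-1\}$. Put
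$$
\Theta(e):=(1-\chi)e^+-\chi e^-,\qquad\text{so that}\qquad\Theta(e)-\Theta(-e)=e .
$$
We claim that, for small $0<r<s$,
$$
(\zeta_r-\zeta_s)\,\Theta(y_r-y_s)\ge0\quad\text{a.e.} \tag{5.2}
$$
On $\operatorname{supp}\chi$, all three states exceed $-1$. If $y_r<y_s$ at a point there, then $\rho_r<(1-r/s)\bar\rho+(r/s)\rho_s\le1$. Hence $\xi_r=0$, and
$$
\zeta_r-\zeta_s=-(1/r-1/s)\bar\xi-\xi_s/s\le0 .
$$
The case $y_r>y_s$ on $\operatorname{supp}(1-\chi)$ is symmetric. This proves (5.2).

By Lemma 5.1, it suffices to show that any two convergent sequences $y_{r_k}$, $y_{s_k}$ with $r_k,s_k\to0$ have the same limit. Let $e$ be the difference of their limits. We may assume that $\nu_{r_k}$ and $\nu_{s_k}$ converge weakly-star in $C^0(\mathcal H)^*$; let $\nu$ be the difference of these limits.

After thinning one sequence, $r_k<s_k$. Put $\theta(t):=(T-t)\exp(-Nt)$, and test the difference of the second equations in (4.6) by $\theta\,\Theta(y_{r_k}-y_{s_k})$. Use (5.2), drop the nonnegative gradient term, and let $k\to\infty$:
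$$
-\frac\tau2\iint\theta'e\,\Theta(e)+\iint\theta|e|\Big(\frac\tau2e\,\partial_t\chi-D\chi\cdot De\Big)\le\langle\nu,\theta\,\Theta(e)\rangle+L\iint\theta e^2 .
$$
Thinning the other sequence instead gives the same inequality for $(-e,-\nu)$. The second integral is odd in $e$, so adding the two inequalities yields
$$
-\frac\tau2\iint\theta'e^2\le\langle\nu,\theta e\rangle+2L\iint\theta e^2 .
$$
Next, test the difference of the first equations by $\theta\mathcal N(y_{r_k}-y_{s_k})$. In the limit,
$$
\langle\nu,\theta e\rangle=\frac12\int_0^T\theta'(e,\mathcal Ne)+\int_Q\theta e\,\bar u\cdot\nabla\mathcal Ne\le C\iint\theta e^2,
$$
with $C$ independent of $N$. Since $-\theta'\ge N\theta$, taking $N$ large forces $e=0$. ∎

**Theorem 5.3.** *Assume (H1) and (H2). Then conditions (i)–(iii) of Theorem 4.2 have exactly one solution $(p,q,\lambda)$. Moreover, as $v\to\bar u$ in $\mathcal U_{\rm ad}$,*
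$$
j(v)=j(\bar u)+\int_Q(\bar\rho\nabla p+\beta_5\bar u)\cdot(v-\bar u)+o(\|v-\bar u\|_Q). \tag{5.3}
$$
*Thus (i)–(iv) are solvable if and only if all admissible directional derivatives of $j$ at $\bar u$ are nonnegative.*

*Proof.* Existence was noted in Remark 4.5. Let $\mathcal T$ consist of the functions in $H^1(\mathcal V_0)$ that have compact support in $(0,T)$ and vanish near $\Lambda$.

*Step 1: integration by parts.* Let $I$ be as in (H2). Let $Y_1,Y_2\in L^2(\mathcal V_0)$ be supported in $I$ and vanish a.e. on $\Lambda$. Suppose that
$$
-\int_0^T(Y_i,\partial_tv)_\tau=\ell_i(v)\qquad\forall v\in\mathcal T,
$$
with $\ell_i\in L^2(\mathcal V_0)^*$. We claim that
$$
\ell_1(Y_2)+\ell_2(Y_1)=0. \tag{5.4}
$$

Put $\chi_r:=\min\{1,(d/r-1)^+\}$ and $Y_i^r:=\chi_rY_i-(\chi_rY_i,1)\psi$. By (H2), the integral of $Y_i^2/d^2$ over $\{0<d\le2r\}$ tends to zero with $r$. Also $|D\chi_r|\le1/r$, and $DY_i=0$ a.e. on $\Lambda$. Hence
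$$
Y_i^r\to Y_i\ \text{ in }L^2(\mathcal V_0),\qquad\|Y_i^r-Y_i\|_{L^2(\mathcal H)}=o(r). \tag{5.5}
$$

Let $M:=M_{r^2/8}$ and $P:=\partial_tM$, and write $[v,w]:=\int_{\mathbb R}(v,w)_\tau\,dt$. The operator $P$ is skew-symmetric for this product. Its norm is at most $Cr^{-2}$ on both $L^2(\mathbb R;\mathcal H_0)$ and $L^2(\mathbb R;\mathcal V_0)$. For small $r$, the functions $MY_i^r$ and $MPY_i^r$ vanish on $\{d<r/2\}$ and belong to $\mathcal T$. Therefore
$$
[PY_i,PY_i]=\ell_i(MPY_i^r)+[PY_i,P(Y_i-Y_i^r)]\le Cr^{-2}+Cr^{-1}[PY_i,PY_i]^{1/2},
$$
so that $\|PY_i\|_{L^2(\mathcal H)}\le C/r$. By skew-symmetry and (5.5),
$$
\ell_1(MY_2^r)+\ell_2(MY_1^r)=[PY_1,Y_2^r-Y_2]+[PY_2,Y_1^r-Y_1]\to0 .
$$
This proves (5.4).

*Step 2: duality.* Put
$$
b(y,v):=a(y,v)+(\pi'(\bar\rho)y,v)-\int_\Omega y\,\bar u\cdot\nabla\mathcal Nv .
$$
Call $y\in C^0(\mathcal H)\cap L^2(\mathcal V_0)$ a *linearized state with source* $\Phi\in L^2(\mathcal H)$ if $y(0)=0$, $y(t)=0$ a.e. on $\Lambda_t$ for every $t$, and
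$$
\int_0^T\big[-(y,\partial_tv)_\tau+b(y,v)\big]=\iint\Phi v\qquad\forall v\in\mathcal T .
$$
We claim that every such $y$ and every solution of (i)–(iii) satisfy
$$
\iint gy+(g_T,y(T))=\iint\Phi q. \tag{5.6}
$$

By (ii), (iii) and (H1), $q$ vanishes a.e. on $\Lambda$, and
$$
\int_0^T\big[(q,\partial_tv)_\tau+b(v,q)\big]=\iint gv\qquad\forall v\in\mathcal T.
$$
Apply (5.4) to $Y_1=\theta y$ and $Y_2=\tilde\theta q$, where $\theta,\tilde\theta$ are smooth functions of time supported in $I$, and $\tilde\theta=1$ near $\operatorname{supp}\theta$. With $z:=p+\tau q$, the result is
$$
\tfrac d{dt}(y,z)=(\Phi,q)-(g,y)\qquad\text{in distributions on }(0,T)\setminus E. \tag{5.7}
$$

It remains to exclude jumps. Let $t_0\in(0,T]$, and let $v\in C^\infty(\overline\Omega)$ vanish near $\Lambda_{t_0}$. By (ii) and (iii), $(z,v)$ has a continuous representative near $t_0$. If $t_0=T$, its final value is $(g_T,v)$. Such functions $v$ approximate $y(t_0)$ in $\mathcal H$. Since $z\in L^\infty(\mathcal H)$ and $y\in C^0(\mathcal H)$, it follows that $(y,z)$ has an essential limit at $t_0$, two-sided if $t_0<T$. This limit is $(g_T,y(T))$ at $T$. At $0$, the limit is zero because $y(0)=0$. Integrating (5.7) now gives (5.6).

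*Step 3: uniqueness.* Given $\Phi$, let $y_k$ be the $\mathcal V_0$-valued solution of the linear parabolic problem
$$
(\partial_ty_k,v)_\tau+b(y_k,v)+k(\mathbf 1_\Lambda y_k,v)=(\Phi,v)\quad\forall v\in\mathcal V_0,\qquad y_k(0)=0 .
$$
As in (2.7), this is (4.6) with $\nu_k$ eliminated, where $\zeta_k=k\mathbf 1_\Lambda y_k$, $F_k=\Phi-\pi'(\bar\rho)y_k$ and $K_k=B(y_k\bar u)$. Testing by $y_k$ bounds $y_k$ in $L^\infty(\mathcal H)\cap L^2(\mathcal V)$ and gives $k\iint\mathbf 1_\Lambda y_k^2\le C$. So Lemma 5.1 applies, and the limit is a linearized state with source $\Phi$.

Since $\Phi$ is arbitrary, (5.6) determines $q$. Two choices of $p$ can then differ only by a function $c(t)$. Testing (ii) by $\theta(t)\psi$ gives $\int_0^Tc\,\theta'=0$ for all $\theta\in H^1(0,T)$ with $\theta(0)=0$. Hence $c=0$, and (ii) determines $\lambda$.

*Step 4: the expansion.* Let $v_k\to\bar u$ in $\mathcal U_{\rm ad}$, with $s_k:=\|v_k-\bar u\|_Q>0$, and put $h_k:=(v_k-\bar u)/s_k$. Along a subsequence, $h_k\to h$ weakly, and the quotients $y_k$ in (5.1) converge in $C^0(\mathcal H)$. For each $v\in\mathcal T$, we have $\zeta_kv=0$ for large $k$. So the limit $y$ is a linearized state with source $\mathcal NB(\bar\rho h)$. By (5.6),
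$$
\frac{j(v_k)-j(\bar u)}{s_k}\to\iint gy+(g_T,y(T))+\beta_5\int_Q\bar u\cdot h=\int_Q(\bar\rho\nabla p+\beta_5\bar u)\cdot h .
$$
The integral $\int_Q(\bar\rho\nabla p+\beta_5\bar u)\cdot h_k$ has the same limit. Since the sequence $v_k$ was arbitrary, (5.3) follows. ∎

**Remark 5.4.** We have not proved (v) and (vi) for unequal or vanishing viscosities, and we do not claim strong stationarity in general. Unlike the second-order results in [3, 4], Theorem 5.2 needs a hypothesis on the contact set. We do not know whether (H1) can be removed.
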